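\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hfg}{\widehat{\mathfrak g}}
\newcommand{\hfh}{\widehat{\mathfrak h}}
\newcommand{\hfn}{\widehat{\mathfrak n}}
\newcommand{\Rre}{\widehat R^{+}_{\mathrm{re}}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\ol}{\overline}
\newcommand{\rDelta}{\overline\Delta}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sh}{Sh}

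\begin{document}

\title[Restricted Verma multiplicities]{Restricted Verma multiplicities at the critical level via a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa and Fiebig determined the Jordan--H\"older multiplicities of restricted Verma modules at the critical level in subgeneric blocks and for anti-dominant subquotients. We give a short proof of both results. It rests on a direct computation of the degree of the restricted Shapovalov determinant, and it uses neither BRST cohomology nor projective objects.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hfg$ be the untwisted affine Kac--Moody algebra of a simple complex Lie algebra $\fg$, and let $\delta$ be its minimal positive imaginary root. At the critical level the Feigin--Frenkel center \cite{FF92} produces many homomorphisms $\Delta(\lambda-n\delta)\to\Delta(\lambda)$, $n>0$, between Verma modules. Dividing $\Delta(\lambda)$ by all their images gives the \emph{restricted Verma module} $\rDelta(\lambda)$. A conjecture of Feigin and Frenkel expresses the multiplicities of the simple modules $L(\mu)$ in $\rDelta(\lambda)$ through periodic Kazhdan--Lusztig polynomials. Arakawa and Fiebig \cite{AF12a} established two cases of it, and this note gives a simpler proof of their theorem.

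\subsection{The main result}
Let $\Lambda$ be the set of highest weights of a critical block of the category $\mathcal O$, and let $\CW(\Lambda)$ be its finite integral Weyl group. The block is \emph{subgeneric} if the weights in $\Lambda$ have exactly two restrictions to the Cartan subalgebra of $\fg$. These are then exchanged by the reflection in a positive root $\alpha$ of $\fg$, and there is a bijection $\alpha\uparrow\cdot$ of $\Lambda$. Section \ref{sec-crit} contains the definitions.

\begin{theorem}[Arakawa--Fiebig]\label{thm-main}
Let $\Lambda$ be a critical equivalence class and let $\gamma,\nu\in\Lambda$.
\begin{enumerate}
\item If $\nu$ is anti-dominant, then
$$
[\rDelta(\gamma):L(\nu)]=\begin{cases}1&\text{if }\gamma\in\CW(\Lambda).\nu,\\0&\text{otherwise.}\end{cases}
$$
\item If $\Lambda$ is subgeneric, then
$$
[\rDelta(\gamma):L(\nu)]=\begin{cases}1&\text{if }\gamma\in\{\nu,\alpha\uparrow\nu\},\\0&\text{otherwise.}\end{cases}
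$$
\end{enumerate}
\end{theorem}

\subsection{Earlier work}
In \cite{AF12a}, part (1) is deduced from Arakawa's theorem \cite{Ara07} on the exactness of the quantized Drinfeld--Sokolov reduction and its values on simple modules. Part (2) is deduced from part (1) by an induction that involves truncated projective covers, a duality on the graded center of the block and a deformation of the Casimir operator. We know of no other proof.

The theorem was later used to prove the restricted linkage principle \cite{AF12b}. K\"ubel \cite{Kub14} used part (2) to find the divisors of the Shapovalov determinant of $\rDelta(\lambda)$, and obtained a Jantzen sum formula. His paper is the closest to ours, and the determinant formula in Theorem \ref{thm-det} is a form of his result. What is new here is a proof of that formula which does not assume Theorem \ref{thm-main}, so that the implication can be reversed.

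\subsection{The determinant approach}
We compute the degree of the determinant from leading terms. On each reducibility hyperplane the Kac--Kazhdan theorem supplies one composition factor, and by induction this bounds the order of vanishing from below. The bounds add up to the degree, so they are exact. This gives part (2), and a comparison of growth rates of characters gives part (1).

Apart from textbook facts we use three results: the Kac--Kazhdan theorem, the existence of the Feigin--Frenkel generators, and the Frenkel--Gaitsgory theorem on their action on Verma modules. They are Theorems \ref{thm-KK}, \ref{thm-FF} and \ref{thm-FG} below, and all three are also inputs of \cite{AF12a}.

Playing the degree of a determinant against known divisors is the classical method of Shapovalov \cite{Sha72} and of Kac and Kazhdan \cite{KK79}. Musson \cite{Mus17} compares a Shapovalov determinant with an auxiliary one whose leading term is accessible, in the setting of Lie superalgebras. The idea that central elements take the place of the imaginary root vectors comes from the work on generic critical characters, see \cite{Hay88,GW89,Ku89,Gor05}. The functional $\chi$ in Section \ref{sec-proof} is, up to normalization, the Euler characteristic of the Drinfeld--Sokolov reduction (cf.~\cite{FKW92}), and the last step in the proof of part (1) follows \cite{AF12a}. We define $\chi$ directly on characters.

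\section{Affine Kac--Moody algebras}

This section fixes the notation.

\subsection{Roots}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ have rank $\ell$, roots $R$ and positive roots $R^+$. We have $\hfg=\fg[t,t^{-1}]\oplus\C K\oplus\C D$ with triangular decomposition $\hfn_-\oplus\hfh\oplus\hfn_+$, and we write $x(n)=x\otimes t^n$. We regard $\fh^\star$ as the subspace of $\hfh^\star$ that vanishes on $K$ and $D$, and denote the restriction of $\lambda\in\hfh^\star$ to $\fh$ by $\ol\lambda$. Let $(\cdot,\cdot)$ be the invariant form, $\rho$ an affine Weyl vector, and $w.\lambda=w(\lambda+\rho)-\rho$.

For $\alpha\in R$ put
$$
\beta_\alpha=\begin{cases}\alpha&\text{if }\alpha\in R^+,\\ \alpha+\delta&\text{if }\alpha\notin R^+.\end{cases}
$$
Then $\beta_\alpha+\beta_{-\alpha}=\delta$, and the set of positive real roots is
$$
\Rre=\{\beta_\alpha+k\delta\mid\alpha\in R,\ k\ge0\}.
$$
The monoid generated by the positive affine roots is denoted by $Q^+$, and $\mu\le\lambda$ means $\lambda-\mu\in Q^+$.

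\subsection{Characters}
For a formal series $c$ we denote the coefficient of $e^{-\eta}$ by $c(\eta)$. Inequalities between series are meant coefficientwise. Set $q=e^{-\delta}$ and
$$
E=\prod_{\beta\in\Rre}(1-e^{-\beta})^{-1},\qquad
Z=\prod_{m\ge1}(1-q^m)^{-\ell}=\sum_{n\ge0}p(n)q^n.
$$
Thus $\ch\Delta(\lambda)=e^\lambda EZ$. For a highest weight module $N$, the multiplicities are the non-negative integers with $\ch N=\sum_\mu[N:L(\mu)]\ch L(\mu)$, see \cite{DGK82}.

We shall use the following counting rule twice. Consider commuting variables $y_j$ of weights $-\eta_j$, and give the monomial $\prod y_j^{k_j}$ the size $\sum k_ja_j$. Then
\begin{equation}\label{eq-count}
\sum_{\text{monomials}}(\text{size})\,e^{\text{weight}}
=\prod_j(1-e^{-\eta_j})^{-1}\cdot\sum_j\frac{a_je^{-\eta_j}}{1-e^{-\eta_j}}.
\end{equation}

\section{The critical hyperplane}\label{sec-crit}

A weight $\lambda$ is \emph{critical} if $(\lambda+\rho,\delta)=0$. From now on all highest weights are critical. In this section we describe their equivalence classes and record the version of Theorem \ref{thm-main} for ordinary Verma modules.

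\subsection{The Kac--Kazhdan theorem}
For $\alpha\in R$ and $m\ge1$ define
$$
H_{\alpha,m}=\{\xi\in\fh^\star\mid\langle\xi+\ol\rho,\alpha^\vee\rangle=m\}.
$$
These hyperplanes are pairwise distinct, and $w.H_{\alpha,m}=H_{w\alpha,m}$ for $w$ in the Weyl group of $\fg$. For critical $\gamma$, the condition $2(\gamma+\rho,\beta)=m(\beta,\beta)$ always holds if $\beta$ is imaginary. For $\beta=\beta_\alpha+k\delta$ it says that $\ol\gamma\in H_{\alpha,m}$. So \cite[Theorem 2]{KK79} takes the following form.

\begin{theorem}[Kac--Kazhdan]\label{thm-KK}
We have $[\Delta(\lambda):L(\mu)]\ne0$ if and only if $\mu$ can be reached from $\lambda$ by a finite, possibly empty, sequence of steps
$$
\gamma\mapsto\gamma-\delta,\qquad\text{or}\qquad
\gamma\mapsto\gamma-m\beta_\alpha\ \text{ with }\ol\gamma\in H_{\alpha,m}.
$$
\end{theorem}

These steps generate an equivalence relation, whose classes are the \emph{critical equivalence classes}. For such a class $\Lambda$ the set
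$$
R(\Lambda)=\{\alpha\in R\mid\langle\lambda+\rho,\alpha^\vee\rangle\in\Z\}
$$
is the same for all $\lambda\in\Lambda$. Let $\CW(\Lambda)$ be the group generated by its reflections. A step of the second kind agrees with $\gamma\mapsto s_\alpha.\gamma$ modulo $\Z\delta$, so
\begin{equation}\label{eq-class}
\Lambda=\CW(\Lambda).\lambda+\Z\delta\qquad\text{for every }\lambda\in\Lambda.
\end{equation}
A weight $\nu\in\Lambda$ is \emph{anti-dominant} if $\langle\nu+\rho,\alpha^\vee\rangle\le0$ for all $\alpha\in R(\Lambda)\cap R^+$. Equivalently, $\ol\nu$ lies on no $H_{\alpha,m}$ with $\alpha\in R^+$. Each $\CW(\Lambda)$-orbit in $\Lambda$ contains exactly one such weight \cite[\S3.5]{Hum08}.

\subsection{Subgeneric classes}
The class $\Lambda$ is \emph{subgeneric} if its image $\ol\Lambda\subset\fh^\star$ has two elements. Then $\ol\Lambda=\{\ol\lambda,s_\alpha.\ol\lambda\}$ for a unique $\alpha\in R^+$. For $\lambda\in\Lambda$ one defines $\alpha\uparrow\lambda$ as the least of those weights $s_{\alpha+n\delta}.\lambda$, $n\in\Z$, that are $\ge\lambda$.

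\begin{definition}
Let $\epsilon\in R$ and $m\ge1$. A weight $\lambda$ has \emph{type} $(\epsilon,m)$ if $\ol\lambda$ lies on $H_{\epsilon,m}$ and on no other hyperplane of the family. In this case we put $\lambda'=\lambda-m\beta_\epsilon$.
\end{definition}

The restriction of $\lambda'$ is $s_\epsilon.\ol\lambda$. Hence $\lambda'$ has type $(-\epsilon,m)$, and $\lambda''=\lambda-m\delta$.

\begin{lemma}\label{lem-type}
Let $\Lambda$ be subgeneric, with $\alpha$ as above. Every $\lambda\in\Lambda$ has type $(\pm\alpha,m)$ for some $m$, and $\lambda\mapsto\lambda'$ is inverse to $\alpha\uparrow\cdot$.
\end{lemma}

\begin{proof}
Each $H_{\epsilon,m}$ through $\ol\lambda$ yields an element $\ol\lambda-m\epsilon\ne\ol\lambda$ of $\ol\Lambda$, and different hyperplanes yield different elements. If there were no such hyperplane, $\CW(\Lambda)$ would fix $\lambda$ and $\ol\Lambda$ would be a point. So there is exactly one, and $\epsilon=\pm\alpha$. The weights $s_{\alpha+n\delta}.\lambda$ are the weights $\lambda+m(\beta_{-\epsilon}+k\delta)$ with $k\in\Z$. Hence $\alpha\uparrow\lambda=\lambda+m\beta_{-\epsilon}=\lambda'+m\delta$, and the claim follows from $\lambda''=\lambda-m\delta$.
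\end{proof}

\subsection{Multiplicities in ordinary Verma modules}
Theorem \ref{thm-main} also appears in \cite{AF12a} in the following form, with $\nu$ dominant in part (2).

\begin{corollary}\label{cor-ordinary}
Let $\Lambda$ be a critical equivalence class, $\nu\in\Lambda$ and $n\ge0$.
\begin{enumerate}
\item If $\nu$ is anti-dominant and $w\in\CW(\Lambda)$, then
$$[\Delta(w.\nu):L(\nu-n\delta)]=p(n).$$
\item If $\Lambda$ is subgeneric, then
$$[\Delta(\nu):L(\nu-n\delta)]=[\Delta(\alpha\uparrow\nu):L(\nu-n\delta)]=p(n).$$
\end{enumerate}
\end{corollary}

Section \ref{sec-center} collects what we need about the center. The determinant is computed in Section \ref{sec-det}, and Theorem \ref{thm-main} and its corollary are proved in Section \ref{sec-proof}.

\section{The Feigin--Frenkel center}\label{sec-center}

We quote two theorems on the center and then find the leading terms of the singular vectors that it produces.

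\subsection{The generators}
Let $I_1,\dots,I_\ell$ be homogeneous generators of $S(\fg)^{\fg}$, and write $\deg I_i=d_i+1$. Put $S=S(\fh)=\C[\fh^\star]$, and let $\ol I_i\in S$ be obtained from $I_i$ by setting all root vectors equal to zero. By Chevalley's theorem the $\ol I_i$ are algebraically independent, so their Jacobian is non-zero. Also $\sum_id_i=|R^+|$.

\begin{theorem}[\cite{FF92}; see also \cite{Fre07}]\label{thm-FF}
The center of the universal affine vertex algebra of $\fg$ at the critical level contains elements $p^{(1)},\dots,p^{(\ell)}$ such that $p^{(i)}$ has conformal weight $d_i+1$ and its PBW symbol is the image of $I_i$ under $x\mapsto x(-1)$.
\end{theorem}

We number the modes of $p^{(i)}$ so that $[D,p^{(i)}_n]=np^{(i)}_n$. They act on $\Delta(\lambda)$, commuting with $[\hfg,\hfg]$ and with each other. Let $\CZ^-$ be the polynomial ring in the $p^{(i)}_{-m}$ with $m\ge1$. Its character is $Z$.

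\begin{theorem}[\cite{FG06}; {\cite[Theorem 9.5.3]{Fre07}}]\label{thm-FG}
For every critical $\lambda$, the Verma module $\Delta(\lambda)$ is a free graded $\CZ^-$-module. Every homomorphism $\Delta(\lambda-n\delta)\to\Delta(\lambda)$ is given by an element of $\CZ^-$ of weight $-n\delta$.
\end{theorem}

It follows that
$$
\rDelta(\lambda)=\Delta(\lambda)\Big/\sum_{i}\sum_{m\ge1}p^{(i)}_{-m}\Delta(\lambda).
$$
This is also the module defined in \cite{AF12a} by means of the graded center, because $\CZ^-$ acts through the latter. Freeness gives $\ch\rDelta(\lambda)=e^\lambda E$, and therefore
\begin{equation}\label{eq-convolution}
[\Delta(\lambda):L(\mu)]=\sum_{k\ge0}p(k)\,[\rDelta(\lambda-k\delta):L(\mu)].
\end{equation}

\subsection{Leading terms}
Consider the algebra $M=U(\hfn_-)\otimes S$. An element $u\in M$ can be evaluated at $\ol\lambda$, and $u\mapsto u(\ol\lambda)v_\lambda$ identifies the fibre of $M$ at $\ol\lambda$ with $\Delta(\lambda)$. Here $v_\lambda$ is the highest weight vector. By \emph{degree} we always mean the polynomial degree in $S$. Fix a basis $h_1,\dots,h_\ell$ of $\fh$.

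\begin{lemma}\label{lem-leading}
For $1\le i\le\ell$ and $m\ge1$ there is an element $z_{i,m}\in M$ of weight $-m\delta$ with $p^{(i)}_{-m}v_\lambda=z_{i,m}(\ol\lambda)v_\lambda$ for all critical $\lambda$. It satisfies
$$
z_{i,m}=\sum_{j=1}^\ell h_j(-m)\otimes\frac{\partial\ol I_i}{\partial h_j}+(\text{terms of degree}<d_i).
$$
\end{lemma}

\begin{proof}
The operator $p^{(i)}_{-m}$ is a sum of normally ordered products $x_1(n_1)\cdots x_k(n_k)$ with $k\le d_i+1$ and $\sum n_j=-m$. Such a product kills $v_\lambda$ unless all $n_j\le0$. The finitely many remaining products add up to an element $u\in U(\fg[t^{-1}])$ that does not depend on $\lambda$. Its symbol in PBW degree $d_i+1$ is the coefficient of $\zeta^m$ in the result of substituting $\sum_{n\ge0}x(-n)\zeta^n$ for each $x\in\fg$ in $I_i$.

Order $u$ according to $\fg[t^{-1}]=\hfn_-\oplus\fh\oplus\fn_+$, and drop the terms that contain a factor from $\fn_+$. This defines $z_{i,m}$. Each of its terms has at most $d_i+1$ factors, and at least one of them lies in $\hfn_-$. So its degree is at most $d_i$. A term of degree $d_i$ comes from the symbol and has exactly one factor in $\hfn_-$. That factor has weight $-m\delta$, so it lies in $\fh\otimes t^{-m}$. Collecting these terms of the symbol gives the formula.
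\end{proof}

As $p^{(i)}_{-m}$ commutes with $\hfn_-$, it acts on $\Delta(\lambda)\cong U(\hfn_-)$ as right multiplication by $z_{i,m}(\ol\lambda)$. In particular the $z_{i,m}$ commute with each other.

\section{The restricted Shapovalov determinant}\label{sec-det}

In this section we define the determinant, compute its degree and then factor it.

\subsection{The definition}
Put $\ol M=M/\sum_{i,m}Mz_{i,m}$. Its fibre at $\ol\lambda$ is $\rDelta(\lambda)$. For $\eta\in Q^+$, the component $\ol M_{-\eta}$ is a finitely generated $S$-module whose fibres all have dimension $E(\eta)$. So it is projective, and hence free by the Quillen--Suslin theorem. Choose a set $B\subset M$ of weight vectors that maps bijectively to an $S$-basis of $\ol M$.

Let $\sigma$ be the Chevalley anti-involution of $\hfg$. The Shapovalov form is the symmetric $S$-bilinear form on $M$ for which different weight spaces are orthogonal and
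$$
\sigma(u)u'v_\lambda=(u,u')(\ol\lambda)\,v_\lambda
$$
for $u,u'\in U(\hfn_-)$ of equal weight and all critical $\lambda$. Its radical on $\Delta(\lambda)$ is the maximal proper submodule, so the form descends to $\ol M$. We denote by $\Sh_\eta\in S$ its determinant on $\ol M_{-\eta}$ in the basis given by $B$. Empty determinants are equal to $1$.

\subsection{The degree}
Choose a root vector $f_\beta\in\hfg_{-\beta}$ for each $\beta\in\Rre$, and order these roots. Let $F$ be the set of ordered monomials in the $f_\beta$, and let $|f|$ be the number of factors of $f\in F$. There are $E(\eta)$ such monomials of weight $-\eta$. Let $G_\eta$ be their Gram determinant. Let $\phi_\eta$ be the determinant of the matrix that expresses their images in $\ol M$ in terms of $B$. Then
\begin{equation}\label{eq-gram}
G_\eta=\phi_\eta^2\,\Sh_\eta.
\end{equation}
For a family $g=(g_\eta)$ of non-zero polynomials we write
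$$\deg g=\sum_{\eta\in Q^+}(\deg g_\eta)\,e^{-\eta}.$$
The first lemma is Shapovalov's leading term computation, applied to the real roots only.

\begin{lemma}\label{lem-G}
All $G_\eta$ are non-zero, and
$$
\deg G=E\sum_{\beta\in\Rre}\frac{e^{-\beta}}{1-e^{-\beta}}.
$$
\end{lemma}

\begin{proof}
Filter $U([\hfg,\hfg])$ by giving order $0$ to $K$, order $1$ to all root vectors, and order $2$ to the elements of $\fh$. In the associated graded algebra $\fh$ is central, and the only non-zero commutators of generators are $[\sigma(f_\beta),f_\beta]=h_\beta$ for $\beta\in\Rre$. Here $h_\beta\in\fh$ is a non-zero multiple of the coroot of $\ol\beta$.

Hence $\deg(f,f')\le\frac12(|f|+|f'|)$ for $f,f'\in F$, and the component of that degree is computed from these Heisenberg relations. It is zero if $f\ne f'$, and it is $\prod_\beta k_\beta!\,h_\beta^{k_\beta}$ if $f=f'=\prod_\beta f_\beta^{k_\beta}$. So in the expansion of $G_\eta$ the diagonal term has degree $\sum_f|f|$, summed over the monomials of weight $-\eta$, and all other terms have smaller degree. Now apply \eqref{eq-count}.
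\end{proof}

\begin{lemma}\label{lem-phi}
All $\phi_\eta$ are non-zero, and
$$
\deg\phi=|R^+|\,E\sum_{m\ge1}\frac{q^m}{1-q^m}.
$$
\end{lemma}

\begin{proof}
Let $z$ run through the monomials in the $z_{i,m}$. The products $bz$ with $b\in B$ span $M$ over $S$, by induction on the height of the weight. The number of those of weight $-\eta$ is $(EZ)(\eta)$, which is the rank of $M_{-\eta}$. So they form a basis. Let $\psi_\eta$ be the determinant of the matrix that expresses the products $fz$ of weight $-\eta$, with $f\in F$, in this basis. We compute it in two ways.

First, each $f$ is a combination of elements of $B$ plus a combination of products $b\tilde z$ with $\tilde z\ne1$. Multiplying by $z$ on the right, we see that the matrix is block triangular, with one diagonal block for each $z$. If $z$ has weight $-n\delta$, the block has determinant $\phi_{\eta-n\delta}$. Hence, up to sign,
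\begin{equation}\label{eq-psi}
\psi_\eta=\prod_{n\ge0}\phi_{\eta-n\delta}^{\,p(n)}.
\end{equation}

Second, the units of $S$ are constants, so up to a non-zero scalar $\psi_\eta$ can be computed in a PBW basis of $U(\hfn_-)$ instead. For $z=\prod z_{i,m}^{k_{i,m}}$ put $d(z)=\sum k_{i,m}d_i$. By Lemma \ref{lem-leading}, $fz$ has degree at most $d(z)$. Evaluate its component of degree $d(z)$ at a point $\xi\in\fh^\star$ where the Jacobian of the $\ol I_i$ is non-zero. The result is $f\prod y_i(-m)^{k_{i,m}}$, where
$$
y_i=\sum_j\frac{\partial\ol I_i}{\partial h_j}(\xi)\,h_j .
$$
The $y_i$ form a basis of $\fh$, so these products form a PBW basis of $U(\hfn_-)$. Therefore $\psi_\eta$ is non-zero, and its degree is the sum of $d(z)$ over all products $fz$ of weight $-\eta$.

It follows from \eqref{eq-psi} that $\phi_\eta\ne0$. Moreover, \eqref{eq-psi} and \eqref{eq-count} give
$$
Z\deg\phi=\deg\psi=EZ\sum_{i=1}^\ell\sum_{m\ge1}\frac{d_i\,q^m}{1-q^m}.
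$$
Divide by $Z$ and use $\sum_id_i=|R^+|$.
\end{proof}

\begin{remark}
For $\fg=\mathfrak{sl}_2$ with standard basis $e,h,f$ one can take $z_{1,1}=h(-1)\otimes h+2e(-1)f(0)\otimes1$. The class of $h(-1)$ is a basis of $\ol M_{-\delta}$, and $e(-1)f(0)$ is $-h/2$ times this class. With this monomial, $\phi_\delta=-h/2$, the polynomial $G_\delta$ is a multiple of $h^2$, and $\Sh_\delta$ is constant.
\end{remark}

For $\alpha\in R$ and $m\ge1$ define
$$
x_{\alpha,m}=e^{-m\beta_\alpha},\qquad J_{\alpha,m}=E\,\frac{x_{\alpha,m}-q^m}{1-q^m}.
$$
For fixed $\eta$, only finitely many $J_{\alpha,m}(\eta)$ are non-zero. From $x_{\alpha,m}x_{-\alpha,m}=q^m$ we get
\begin{equation}\label{eq-J}
J_{\alpha,m}=x_{\alpha,m}(E-J_{-\alpha,m}).
\end{equation}

\begin{proposition}\label{prop-degree}
All $\Sh_\eta$ are non-zero, and $\deg\Sh=\sum_{\alpha\in R}\sum_{m\ge1}J_{\alpha,m}$.
\end{proposition}

\begin{proof}
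By \eqref{eq-gram} we have $\deg\Sh=\deg G-2\deg\phi$. Insert the two lemmas, and use $2|R^+|=|R|$ together with
$$
\sum_{\beta\in\Rre}\frac{e^{-\beta}}{1-e^{-\beta}}
=\sum_{\alpha\in R}\sum_{k\ge0}\sum_{m\ge1}e^{-m(\beta_\alpha+k\delta)}
=\sum_{\alpha\in R}\sum_{m\ge1}\frac{x_{\alpha,m}}{1-q^m}.\qedhere
$$
\end{proof}

\subsection{The divisors}
Put
$$
r_\lambda=e^{-\lambda}\bigl(\ch\rDelta(\lambda)-\ch L(\lambda)\bigr)=E-e^{-\lambda}\ch L(\lambda).
$$
Then $r_\lambda(\eta)$ is the corank of the form on $\rDelta(\lambda)_{\lambda-\eta}$. The determinant of a polynomial matrix vanishes at a point to order at least the corank at that point. Thus
\begin{equation}\label{eq-corank}
\Sh_\eta\text{ vanishes at $\ol\lambda$ to order at least }r_\lambda(\eta).
\end{equation}

\begin{lemma}\label{lem-lower}
If $\lambda$ has type $(\alpha,m)$, then $r_\lambda\ge x_{\alpha,m}(E-r_{\lambda'})$.
\end{lemma}

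\begin{proof}
The right hand side equals $e^{-\lambda}\ch L(\lambda')$, so it suffices to show that $[\rDelta(\lambda):L(\lambda')]\ne0$. Since $\lambda''=\lambda-m\delta$, the weights that can be reached from $\lambda-k\delta$ by the steps of Theorem \ref{thm-KK} are $\lambda-n\delta$ and $\lambda'-n\delta$ with $n\ge k$. Hence $L(\lambda')$ occurs in $\Delta(\lambda)$, but not in $\Delta(\lambda-k\delta)$ for $k>0$. By \eqref{eq-convolution} it occurs in $\rDelta(\lambda)$.
\end{proof}

\begin{theorem}\label{thm-det}
For every $\eta\in Q^+$ the integers $J_{\alpha,m}(\eta)$ are non-negative, and up to a non-zero scalar
$$
\Sh_\eta(\ol\lambda)=\prod_{\alpha\in R}\prod_{m\ge1}\bigl(\langle\lambda+\rho,\alpha^\vee\rangle-m\bigr)^{J_{\alpha,m}(\eta)}.
$$
\end{theorem}

\begin{proof}
We use induction on the height of $\eta$. Fix $(\alpha,m)$, let $\lambda$ be of this type, and put $\eta'=\eta-m\beta_\alpha$. The weight $\lambda'$ has type $(-\alpha,m)$, so the induction hypothesis and \eqref{eq-corank} give $r_{\lambda'}(\eta')\le J_{-\alpha,m}(\eta')$. (If $\eta'\notin Q^+$, both sides are zero.) By Lemma \ref{lem-lower} and \eqref{eq-J},
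$$
r_\lambda(\eta)\ge E(\eta')-r_{\lambda'}(\eta')\ge E(\eta')-J_{-\alpha,m}(\eta')=J_{\alpha,m}(\eta).
$$
The restrictions of the weights of type $(\alpha,m)$ form the complement in $H_{\alpha,m}$ of countably many proper affine subspaces, so they are Zariski dense in $H_{\alpha,m}$. By \eqref{eq-corank}, the multiplicity $k_{\alpha,m}\ge0$ of the equation of $H_{\alpha,m}$ as a factor of $\Sh_\eta$ is therefore at least $J_{\alpha,m}(\eta)$. Now Proposition \ref{prop-degree} yields
$$
\deg\Sh_\eta\ge\sum_{\alpha,m}k_{\alpha,m}\ge\sum_{\alpha,m}J_{\alpha,m}(\eta)=\deg\Sh_\eta.
$$
So $k_{\alpha,m}=J_{\alpha,m}(\eta)$ for all $(\alpha,m)$, and $\Sh_\eta$ has no further factors.
\end{proof}

Together with \eqref{eq-corank} this gives, for every critical $\lambda$,
\begin{equation}\label{eq-upper}
0\le r_\lambda\le\sum_{(\alpha,m):\ \ol\lambda\in H_{\alpha,m}}J_{\alpha,m}.
\end{equation}
The sum on the right is finite.

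\section{The proof of the main theorem}\label{sec-proof}

We now read off the two parts of Theorem \ref{thm-main} from \eqref{eq-upper}. Neither part depends on the other.

\subsection{Anti-dominant subquotients}
We first define a functional that measures the growth of a character. Let $c=\sum_{n\ge n_0}c_nq^n$, where each $c_n$ is a formal sum of terms $e^{-\zeta}$ with $\zeta\in\Z R$. For $0<\tau<1$ let $c_n[\tau]$ be the result of replacing $e^{-\zeta}$ by $\tau^{\hgt\zeta}$, where $\hgt$ is the height for the root system $R$. Put
$$
\chi(c)=\sum_nq^n\lim_{\tau\to1^-}\Bigl(c_n[\tau]\prod_{\alpha\in R^+}(1-\tau^{\hgt\alpha})\Bigr),
$$
provided that the sums $c_n[\tau]$ converge absolutely and the limits exist. The functional $\chi$ is linear, commutes with multiplication by $q$, and has two further properties.

\begin{enumerate}
\item[(a)] If $0\le c\le\tilde c$ and $\chi(\tilde c)=0$, then $\chi(c)$ is defined and equals $0$.
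\item[(b)] Let $g=\sum_{n\ge n_0}g_nq^n$, where each $g_n$ is a finite sum. Then
$$
\chi(gE)=\Theta\sum_ng_n[1]\,q^n,\qquad\text{where }\Theta=\prod_{k\ge1}(1-q^k)^{-|R|}.
$$
\end{enumerate}
Property (a) is clear. Property (b) follows from the factorization
$$
E=\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-1}\cdot\prod_{k\ge1}\prod_{\alpha\in R}(1-e^{-\alpha}q^k)^{-1},
$$
because each power of $q$ has a finite sum as its coefficient in the second factor.

\begin{proof}[Proof of Theorem \ref{thm-main}, part (1)]
Let $\nu\in\Lambda$ be anti-dominant. By \eqref{eq-class}, the anti-dominant weights in $\Lambda$ are the $\nu-n\delta$ with $n\in\Z$. We claim that, for $\mu\in\Lambda$,
\begin{equation}\label{eq-chi}
\chi\bigl(e^{-\nu}\ch L(\mu)\bigr)=\begin{cases}q^n\Theta&\text{if }\mu=\nu-n\delta,\\0&\text{if $\mu$ is not anti-dominant.}\end{cases}
\end{equation}

Suppose that $\mu=\nu-n\delta$. If $\ol\mu\in H_{\alpha,m}$, then $\alpha$ is negative, so
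$$
J_{\alpha,m}=\frac{q^m(e^{-m\alpha}-1)}{1-q^m}\,E
$$
and $\chi(J_{\alpha,m})=0$ by (b). Hence $\chi(r_\mu)=0$ by \eqref{eq-upper} and (a). As $e^{-\nu}\ch L(\mu)=q^n(E-r_\mu)$, the first case of \eqref{eq-chi} follows.

Suppose that $\mu$ is not anti-dominant, so $\ol\mu\in H_{\alpha,m}$ for some $\alpha\in R^+$. By Verma's theorem for $\fg$ \cite[\S4.6]{Hum08}, $U(\fn_-)v_\mu$ contains a non-zero $\fn_+$-invariant vector of weight $\mu-m\alpha$. This vector is also killed by $\fg\otimes t\C[t]$, so it generates a copy of $\Delta(\mu-m\alpha)$ in $\Delta(\mu)$. Thus
$$
0\le e^{-\nu}\ch L(\mu)\le e^{\mu-\nu}(1-e^{-m\alpha})ZE,
$$
and the second case follows from (a) and (b).

Now write $\gamma=w.\nu-k\delta$ with $w\in\CW(\Lambda)$ and $k\in\Z$. Then $\gamma\in\CW(\Lambda).\nu$ if and only if $k=0$. We have
$$
e^{w.\nu-\nu}q^kE=\sum_{\mu\in\Lambda,\ \mu\le\gamma}[\rDelta(\gamma):L(\mu)]\,e^{-\nu}\ch L(\mu).
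$$
As $\CW(\Lambda)$ is finite, only finitely many $\mu$ contribute to each power of $q$, and we may apply $\chi$ term by term. By (b) and \eqref{eq-chi},
$$
q^k\Theta=\sum_n[\rDelta(\gamma):L(\nu-n\delta)]\,q^n\Theta.
$$
Divide by $\Theta$ and compare the coefficients of $q^0$.
\end{proof}

\subsection{Subgeneric blocks}

\begin{proof}[Proof of Theorem \ref{thm-main}, part (2)]
By Lemma \ref{lem-type}, $\gamma$ has some type $(\epsilon,m)$, and then $\gamma'$ has type $(-\epsilon,m)$. Apply \eqref{eq-upper} to both weights. With Lemma \ref{lem-lower} and \eqref{eq-J} we obtain
$$
J_{\epsilon,m}\ge r_\gamma\ge x_{\epsilon,m}(E-r_{\gamma'})\ge x_{\epsilon,m}(E-J_{-\epsilon,m})=J_{\epsilon,m}.
$$
So equality holds throughout. Equality in the second place says that
$$
\ch\rDelta(\gamma)=\ch L(\gamma)+\ch L(\gamma').
$$
By Lemma \ref{lem-type}, $\nu=\gamma'$ if and only if $\gamma=\alpha\uparrow\nu$.
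\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ordinary}]
Expand each of the multiplicities by \eqref{eq-convolution}. By Theorem \ref{thm-main} only the term $k=n$ is non-zero, and it equals $p(n)$.
\end{proof}

\begin{remark}
By Jantzen's lemma \cite[Lemma 5.1]{Jan79}, applied along the line $\ol\lambda+\C\ol\rho$, Theorem \ref{thm-det} gives the sum formula of \cite{Kub14}. K\"ubel deduces the restricted linkage principle from that formula in a few lines. So these two results can also be proved without BRST cohomology or projective objects.
\end{remark}

\begin{thebibliography}{FKW92}

\bibitem[Ara07]{Ara07} T.~Arakawa, \emph{Representation theory of $W$-algebras}, Invent. Math. \textbf{169} (2007), 219--320.

\bibitem[AF12a]{AF12a} T.~Arakawa and P.~Fiebig, \emph{On the restricted Verma modules at the critical level}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4683--4712; arXiv:0812.3334.

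\bibitem[AF12b]{AF12b} T.~Arakawa and P.~Fiebig, \emph{The linkage principle for restricted critical level representations of affine Kac--Moody algebras}, Compos. Math. \textbf{148} (2012); arXiv:0909.4214.

\bibitem[DGK82]{DGK82} V.~Deodhar, O.~Gabber and V.~Kac, \emph{Structure of some categories of representations of infinite-dimensional Lie algebras}, Adv. Math. \textbf{45} (1982), 92--116.

\bibitem[FF92]{FF92} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 197--215.

\bibitem[Fre07]{Fre07} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge Stud. Adv. Math. 103, Cambridge University Press, 2007.

\bibitem[FG06]{FG06} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, in: Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 69--260.

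\bibitem[FKW92]{FKW92} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. \textbf{147} (1992), 295--328.

\bibitem[GW89]{GW89} R.~Goodman and N.~Wallach, \emph{Higher-order Sugawara operators for affine Lie algebras}, Trans. Amer. Math. Soc. \textbf{315} (1989), 1--55.

\bibitem[Gor05]{Gor05} M.~Gorelik, \emph{On a generic Verma module at the critical level over affine Lie superalgebras}, arXiv:math/0504253.

\bibitem[Hay88]{Hay88} T.~Hayashi, \emph{Sugawara operators and Kac--Kazhdan conjecture}, Invent. Math. \textbf{94} (1988), 13--52.

\bibitem[Hum08]{Hum08} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Jan79]{Jan79} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

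\bibitem[KK79]{KK79} V.~Kac and D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem[Ku89]{Ku89} J.-M.~Ku, \emph{Structure of the Verma module $M(-\rho)$ over Euclidean Lie algebras}, J. Algebra \textbf{124} (1989), 367--387.

\bibitem[K\"ub14]{Kub14} J.~K\"ubel, \emph{A Jantzen sum formula for restricted Verma modules over affine Kac--Moody algebras at the critical level}, Pacific J. Math. \textbf{269} (2014), no.~2; arXiv:1212.0150.

\bibitem[Mus17]{Mus17} I.~M.~Musson, \emph{\v Sapovalov elements and the Jantzen sum formula for contragredient Lie superalgebras}, arXiv:1710.10528.

\bibitem[Sha72]{Sha72} N.~N.~Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. \textbf{6} (1972), 307--312.

\end{thebibliography}

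\end{document}
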